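# Cubic nonlinear Schrödinger equation on the disc with rough radial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cubic nonlinear Schrödinger equation on the unit disc, with Dirichlet boundary conditions, is globally well posed for radial data in $H^s$ for every $0<s<1$, when the mass is small in terms of $s$. The proof rests on a Strichartz estimate with no loss on polynomially short time intervals, and on an almost conservation law built from the resolvent. We also find the sharp logarithmic loss on the unit time interval, and we show that the flow is not uniformly continuous for $s=0$.

## 1 Introduction

We write $D$ for the unit disc of $\mathbb R^2$, $\Delta$ for the Dirichlet Laplacian on $D$, and $S(t)=e^{it\Delta}$. With $F(u)=|u|^2u$ and $\mu=\pm1$, we study the problem
$$
i\partial_tu+\Delta u=\mu F(u),\qquad u|_{t=0}=u_0,\qquad u|_{\mathbb R\times\partial D}=0, \tag{1.1}
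$$
for radial data. Smooth solutions conserve the $L^2$ norm and the energy
$$
E(u)=\frac12\int_D|\nabla u|^2+\frac\mu4\int_D|u|^4 .
$$
The equation is mass-critical, so one hopes for global solutions in $H^s$ for all $s>0$.

On the plane, the defocusing problem was solved, even in $L^2$, by Killip–Tao–Visan [KTV] for radial data and by Dodson [Do] in general. On compact manifolds the full range $s>0$ was reached only recently. Herr–Kwak treated $\mathbb T^2$, first for small mass [HK1] and then for large mass [HK2]. For the quintic equation on $\mathbb T$, see Skouloudis–Yu [SkY] for small mass and Xu–Yang–Zhang [XYZ] for large mass. These works use Strichartz estimates that have no loss on short time intervals.

Less is known on the disc. Brezis–Gallouët [BG] obtained global $H^2$ solutions. Without symmetry, Burq–Gérard–Tzvetkov [BGT1] found instabilities for $s<\frac13$. For radial data, Tzvetkov [Tz1] proved bilinear estimates with arbitrarily small loss, which govern the local theory for $s>0$. Global solutions exist for almost every datum with respect to the Gibbs measure, which lives just below $H^{1/2}$; see [Tz2], [BB], [FW]. The only deterministic global result below the energy space that we know of is due to Sy–Yu [SY]. It uses the $I$-method of [CKSTT] and requires $s$ to exceed a fixed positive threshold.

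The difficulty in reaching all $s>0$ is arithmetic. Near the centre of the disc, a radial linear solution behaves like a trigonometric polynomial in time whose frequencies are squares. The $L^4$ theory of such polynomials was a question of Bourgain [Bo]. Lewko [Le] recently proved a polylogarithmic bound, and Demeter [De] proved the sharp one. We use ideas from both papers.

**Remark 1 (notation).** The letters $K,L,N$ in Section 2 denote dyadic numbers $1,2,4,\dots$. We set
$$
P_{\le K}=\mathbf 1_{[0,K]}(\sqrt{-\Delta}),\qquad P_K=P_{\le K}-P_{\le K/2},\qquad R_K=(1-K^{-2}\Delta)^{-1}.
$$
The space $H^s_{rad}$ consists of the radial functions in the domain of $(-\Delta)^{s/2}$, with norm $\|(-\Delta)^{s/2}f\|_2$. We write $\|\cdot\|_p$ for the norm of $L^p(D)$, and $L^p_I=L^p(I\times D)$. A solution on $I$ is a function in $C(I,L^2_{rad})\cap L^4_I$ that satisfies Duhamel's formula when tested against each eigenfunction. For $\sigma>0$, the space $Z^\sigma(I)$ is defined by the norm
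$$
\|u\|_{Z^\sigma(I)}=\|u\|_{L^4_I}+\sup_K K^\sigma\|(1-R_K)u\|_{L^4_I}.
$$

**Definition 1.** Let $\theta>0$. The flow $S(t)$ has property $\mathcal S_\theta$ if, for all $N\ge1$ and all radial $f$,
$$
\|S(t)P_{\le N}f\|_{L^4((0,N^{-\theta})\times D)}\le C\|f\|_2 .
$$
It has property $\mathcal P_\theta$ if, for all $L\ge1$ and all radial $f,g$,
$$
\|S(t)f\cdot S(t)P_{\le L}g\|_{L^2((0,1)\times D)}\le CL^\theta\|f\|_2\|g\|_2 .
$$

**Theorem 1.1.** *Let $0<s<1$, and suppose that $\mathcal S_{s/2}$ and $\mathcal P_{s/2}$ hold. There is $\delta=\delta(s)>0$ with the following property. If $u_0\in H^s_{rad}$ and $\|u_0\|_2\le\delta$, then (1.1) has a solution $u\in C(\mathbb R,H^s_{rad})$ that lies in $Z^{3s/4}(I)$ for every bounded interval $I$. It is unique in this class, and*
$$
\|u(t)\|_{H^s}\le C_s(1+|t|)^3(1+\|u_0\|_{H^s})^3. \tag{1.2}
$$
*For each $T$, the map $u_0\mapsto u\in C([-T,T],H^s_{rad})$ is continuous. On bounded subsets of $H^s_{rad}$ it is Lipschitz from $L^2$ to $C([-T,T],L^2)$.*

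As in [SkY], we combine a short time estimate with an $I$-method. Our smoothing operator is the resolvent. Its commutator with the nonlinearity can be computed by the chain rule, so the boundary causes no difficulty. It remains to verify the two properties.

**Proposition 1.2.** *There is an absolute constant $C$ such that, for $N\ge2$, $0<T\le1$ and radial $f$,*
$$
\|S(t)P_{\le N}f\|_{L^4((0,T)\times D)}^4\le C\,\frac{\log N}{\log(2/T)}\,\|f\|_2^4 . \tag{1.3}
$$
*In particular $\mathcal S_\theta$ holds for every $\theta>0$. Property $\mathcal P_\theta$ also holds for every $\theta>0$.*

Property $\mathcal P_\theta$ is due to Tzvetkov [Tz1]; the new statement is (1.3). For $T=1$ it is optimal, since the $k$-th radial eigenfunction satisfies $\|e_k\|_4^4\asymp\log k$.

The eigenfunctions and the squares each produce a factor $\log N$, and one has to show that these factors do not multiply. This works because the integral of four eigenfunctions over a resonant quadruple is bounded by the logarithmic weight that already appears in Demeter's argument. The gain $\log(2/T)$ comes from an extension of Lewko's pointwise inequality to composite moduli.

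Combining the two statements gives our main result.

**Corollary 1.3.** *For every $0<s<1$ and either sign $\mu$, problem (1.1) is globally well posed for radial data in $H^s$ with $\|u_0\|_2\le\delta(s)$, and (1.2) holds. The solution is unique among the solutions in $C(I,H^s_{rad})$ that belong to $Z^\sigma(I)$ for some $\sigma>0$.*

Our threshold $\delta(s)$ tends to $0$ with $s$, because (1.3) gives $\mathcal S_\theta$ with a constant of order $\theta^{-1/4}$. We do not treat large mass. The condition $s>0$, on the other hand, is necessary for the Lipschitz bound.

**Proposition 1.4.** *Let $0<\kappa\le1$. There are radial $H^2$ solutions $u_k,u_k'$ of (1.1), whose $L^2$ norms tend to $\kappa$, and times $t_k\to0$, such that*
$$
\|u_k(0)-u_k'(0)\|_2\to0,\qquad \|u_k(t_k)-u_k'(t_k)\|_2\to2\kappa .
$$

Theorem 1.1 is proved in Section 2, and Propositions 1.2 and 1.4 in Section 3. The two arithmetic lemmas used there are proved in the Appendix.

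## 2 Proof of Theorem 1.1

In this section $s\in(0,1)$ is fixed, $\theta=s/2$, and constants may depend on $s$. We use two classical results.

- **Brezis–Gallouët [BG].** If $u_0\in H^2\cap H^1_0$ and $\|u_0\|_2\le1$, then (1.1) has a unique global solution in $C(\mathbb R,H^2\cap H^1_0)\cap C^1(\mathbb R,L^2)$. By uniqueness, it is radial when $u_0$ is.
- **Christ–Kiselev [CK].** Let $X,Y$ be Banach spaces and $p<q$. If $h\mapsto\int_I\mathcal K(t,t')h(t')\,dt'$ is bounded from $L^p(I,X)$ to $L^q(I,Y)$, then restricting the integral to $t'<t$ increases its norm by at most a factor $C_{p,q}$.

### 2.1 Smoothing by the resolvent

For $u\in L^4(D)$ we put
$$
v_K=R_Ku,\qquad z_K=u-v_K=-K^{-2}\Delta v_K .
$$
By the maximum principle, $R_K$ is a contraction on every $L^p(D)$. Thus $\|v_K\|_4\le\|u\|_4$ and $\|z_K\|_4\le2\|u\|_4$.

Elliptic regularity gives $v_K\in W^{2,4}\cap H^1_0$. On this space $\|g\|_{W^{2,4}}\lesssim\|\Delta g\|_4$, so the Gagliardo–Nirenberg inequalities read
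$$
\|g\|_4^2\lesssim\|g\|_2\|\nabla g\|_2,\qquad
\|\nabla g\|_4^2\lesssim\|g\|_4\|\Delta g\|_4,\qquad
\|g\|_{12}^3\lesssim\|g\|_2^2\|\Delta g\|_4 . \tag{2.1}
$$

**Lemma 2.1.** *For $u\in L^4(D)$ we have $F(v_K)-R_KF(u)=R_KG_K$, where*
$$
\|G_K\|_{4/3}\lesssim\|u\|_4\big(\|z_K\|_4^2+K^{-2}\|\nabla v_K\|_4^2\big). \tag{2.2}
$$
*Moreover,*
$$
\|(1-R_K)F(u)\|_{4/3}\lesssim\|u\|_4^2\|z_K\|_4 . \tag{2.3}
$$

*Proof.* We drop the index $K$ and regard $F$ as a polynomial map of $\mathbb R^2$. Since $F(v)\in W^{2,4}\cap H^1_0$, the identity holds with $G=(1-K^{-2}\Delta)F(v)-F(u)$. The chain rule and the relation $-K^{-2}\Delta v=z$ give
$$
G=\big(F(v)+F'(v)z-F(v+z)\big)-K^{-2}\sum_{i=1}^2F''(v)[\partial_iv,\partial_iv].
$$
Hence $|G|\lesssim(|v|+|z|)|z|^2+K^{-2}|v||\nabla v|^2$, and (2.2) follows from Hölder's inequality.

By (2.1), $K^{-2}\|\nabla v\|_4^2\lesssim\|u\|_4\|z\|_4$. Therefore $\|G\|_{4/3}\lesssim\|u\|_4^2\|z\|_4$. The same bound holds for $F(u)-F(v)$. Since $(1-R)F(u)=F(u)-F(v)+RG$, we obtain (2.3). ∎

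We call *multiplier of level $L$* an operator $m=m(\sqrt{-\Delta})$ whose symbol is bounded by $5$ and vanishes on $(L,\infty)$. Let $w$ be a radial solution of $i\partial_tw+\Delta w=h$ on an interval $I$ with $|I|\le L^{-\theta}$. Property $\mathcal S_\theta$, its dual form and the Christ–Kiselev lemma give
$$
\|mw\|_{L^4_I}\lesssim\|w\|_{L^\infty(I,L^2)}+\|h\|_{L^{4/3}_I}. \tag{2.4}
$$

If $u$ solves (1.1), then $z_L$ solves this equation with $h=\mu(1-R_L)F(u)$. Notice also that $P_Lu$ and $P_Lz_K$ are images of $z_L$ under multipliers of level $L$. Indeed, for $L/2<\lambda\le L$,
$$
\frac{L^2+\lambda^2}{K^2+\lambda^2}\le\frac{L^2+\lambda^2}{\lambda^2}\le5 .
$$

The fundamental estimate is the following almost conservation law.

**Lemma 2.2.** *Assume $\mathcal S_{s/2}$. There are $\delta\in(0,1)$ and $C_1\ge2$ with the following property. Let $T,\rho\ge1$, and let $N$ be the smallest dyadic number with $N\ge(C_1T\rho)^{3/s}$. Let $u$ be a radial $H^2$ solution with $\|u_0\|_2\le\delta$ and $\|u_0\|_{H^s}\le\rho$. Then, for $K\ge N$ and $0\le t\le T$,*
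$$
\|\nabla R_Ku(t)\|_2^2\le4\|\nabla R_Ku_0\|_2^2+\rho^2K^{2-2s}(N/K)^{s/3}. \tag{2.5}
$$
*Moreover $\|u\|_{Z^{3s/4}([0,T])}\le C(T,\rho)$.*

We also need a difference estimate. It requires no smallness.

**Lemma 2.3.** *Assume $\mathcal S_{s/2}$ and $\mathcal P_{s/2}$. Let $u_1,u_2$ be radial solutions on a compact interval $I\ni0$, with norms at most $A$ in $C(I,H^s_{rad})$ and in $Z^{3s/4}(I)$. Then*
$$
\sup_{t\in I}\|u_1(t)-u_2(t)\|_2\le C(A,|I|)\,\|u_1(0)-u_2(0)\|_2 .
$$

We first deduce the theorem from these two lemmas.

*Proof of Theorem 1.1.* By time reversal it suffices to work on $[0,T]$ with $T\ge1$. The symbol $\lambda/(1+\lambda^2/K^2)$ of $\sqrt{-\Delta}\,R_K$ is at most $\min(\lambda,K)$. Hence
$$
\|\nabla R_Kf\|_2\le K^{1-s}\|f\|_{H^s},\qquad
\sum_KK^{2s-2}\|\nabla R_Kf\|_2^2\lesssim\|f\|_{H^s}^2 . \tag{2.6}
$$
In the other direction,
$$
\|\nabla P_{\le K}f\|_2\le2\|\nabla R_Kf\|_2 . \tag{2.7}
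$$

Let $u$ be as in Lemma 2.2. By (2.5) with $K=N$, and by interpolation between $L^2$ and $H^1$,
$$
\|P_{\le N}u(t)\|_{H^s}\lesssim(\rho N^{1-s})^s\lesssim(T\rho)^3 .
$$
For $K_0\ge N$, summing (2.5) over $K>K_0$ gives
$$
\|(1-P_{\le K_0})u(t)\|_{H^s}^2\lesssim\sum_{K>K_0}K^{2s-2}\|\nabla R_Ku_0\|_2^2+\rho^2(N/K_0)^{s/3}. \tag{2.8}
$$
Taking $K_0=N$ proves (1.2) for $H^2$ solutions. By (2.6), the right side of (2.8) tends to $0$ as $K_0\to\infty$, uniformly for $u_0$ in a compact subset of $H^s_{rad}$.

Now let $u_0\in H^s_{rad}$ with $\|u_0\|_2\le\delta$, and let $u^n$ be the solution with datum $P_{\le n}u_0$. By Lemmas 2.2 and 2.3, the sequence $(u^n)$ is Cauchy in $C([0,T],L^2)$. By (2.8), it is Cauchy in $C([0,T],H^s_{rad})$. It is also Cauchy in $L^4_{[0,T]}$, because for every $K$
$$
\|u^n-u^{n'}\|_{L^4_{[0,T]}}\lesssim T^{1/4}K^{1/2}\sup_{[0,T]}\|u^n-u^{n'}\|_2+C(T,\rho)K^{-3s/4}.
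$$
The limit is therefore a solution, and it inherits (1.2), (2.8) and the bound in $Z^{3s/4}$.

Lemma 2.3 gives uniqueness and the Lipschitz bound in $L^2$. The latter, together with (2.8), gives continuity of the flow in $H^s_{rad}$. ∎

The uniqueness statement in Corollary 1.3 follows from Lemma 2.3, applied with an exponent $s'\le s$ such that $3s'/4\le\sigma$.

### 2.2 Proof of the fundamental Lemma 2.2

We introduce the sizes and time scales
$$
\alpha_K=\rho K^{-1}\max(K,N)^{1-s},\qquad\tau_K=\max(K,N)^{-\theta}\qquad(K\ge1).
$$
The sequence $K\alpha_K$ is nondecreasing and at least $1$. Also $\alpha_{2K}\le2^{-s}\alpha_K$ and $\tau_{2K}\ge2^{-\theta}\tau_K$. We choose $\delta$ first and then $C_1$, large enough that $\alpha_N=\rho N^{-s}\le\delta$.

By (2.6), the function
$$
\mathcal E(t)=\sup_{K\ge N}K^{s-1}\|\nabla v_K(t)\|_2
$$
is continuous, and $\mathcal E(0)\le\rho$. Suppose that $\mathcal E\le3\rho$ on $[0,T']$, where $T'\le T$. We shall prove (2.5) on $[0,T']$. This yields $\mathcal E\le\sqrt5\,\rho$ there, so by continuity we may take $T'=T$.

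*Step 1: bounds in $L^2$.* By (2.7) with $K=\max(L,N)$, we have $\|P_Lu(t)\|_2\lesssim\alpha_L$ for all $L$. Consequently, on $[0,T']$,
$$
\|z_K(t)\|_2\le\sum_L\min\Big(1,\frac{L^2}{K^2}\Big)\|P_Lu(t)\|_2\lesssim\alpha_K\qquad(K\ge1). \tag{2.9}
$$

*Step 2: bounds in $L^4$.* For $t_1\le T'$, define
$$
\eta=\sup_{|I|\le\tau_N}\|u\|_{L^4_I},\qquad Y=\sup_{K\ge1}\ \sup_{|I|\le\tau_K}\alpha_K^{-1}\|z_K\|_{L^4_I},
$$
where $I$ ranges over subintervals of $[0,t_1]$. The quantity $Y$ is finite, since $\|z_K\|_4\lesssim\|\nabla z_K\|_2\le K^{-1}\|\Delta u\|_2$.

By (2.3), (2.4) and (2.9), every multiplier $m$ of level $L$ satisfies
$$
\|mz_L\|_{L^4_I}\lesssim(1+\eta^2Y)\alpha_L\qquad\text{when }|I|\le\tau_L .
$$
Let $|I|\le\tau_K$, and write $z_K=P_{\le K}z_K+\sum_{L>K}P_Lz_K$. For the term of index $L$, we cut $I$ into at most $2\tau_K/\tau_L$ intervals of length at most $\tau_L$. This gives
$$
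\|z_K\|_{L^4_I}\lesssim(1+\eta^2Y)\sum_{L\ge K}\Big(\frac LK\Big)^{\theta/4}\alpha_L\lesssim(1+\eta^2Y)\alpha_K .
$$
We treat $u=P_{\le N}u+\sum_{L>N}P_Lu$ in the same way, applying (2.4) to $u$ itself for the first term. We arrive at
$$
Y\le C(1+\eta^2Y),\qquad\eta\le C\big(\delta+\eta^3+(1+\eta^2Y)\delta\big),
$$
with $C\ge1$ depending only on $s$.

Put $\eta_0=(2C)^{-1/2}$. If $\eta\le\eta_0$, these inequalities give $Y\le2C$ and $\eta\le6C\delta$. We take $\delta\le\eta_0/(12C)$. Since $\eta$ depends continuously on $t_1$ and vanishes at $t_1=0$, we conclude that for $I\subset[0,T']$
$$
\|u\|_{L^4_I}\le1\quad\text{if }|I|\le\tau_N,\qquad
\|z_K\|_{L^4_I}\lesssim\alpha_K\quad\text{if }|I|\le\tau_K . \tag{2.10}
$$

*Step 3: the gradient.* Let $K\ge N$, $|I|\le\tau_K$ and $2\le L\le K$. The function $g=v_L-v_{L/2}$ satisfies
$$
g=z_{L/2}-z_L,\qquad\Delta g=-L^2z_L+\tfrac14L^2z_{L/2}.
$$
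By (2.1) and (2.10), $\|\nabla g\|_{L^4_I}\lesssim L\alpha_L\le K\alpha_K$. Likewise $\|\nabla v_1\|_{L^4_I}\lesssim\|u\|_{L^4_I}\le1$. Summing over $L$, we obtain
$$
\|\nabla v_K\|_{L^4_I}\lesssim K\alpha_K\log K . \tag{2.11}
$$

*Step 4: the energy.* Put $H=-\Delta v_K+\mu F(v_K)$. By Lemma 2.1,
$$
\partial_tv_K=i\Delta v_K-i\mu R_KF(u)=-iH+i\mu R_KG_K .
$$
It follows that
$$
\frac d{dt}E(v_K)=\operatorname{Re}\langle H,\partial_tv_K\rangle=\operatorname{Re}\langle H,i\mu R_KG_K\rangle .
$$
Since $\|v_K\|_2\le1$, the last inequality in (2.1) gives $\|H\|_4\lesssim\|\Delta v_K\|_4=K^2\|z_K\|_4$. With (2.2), we get
$$
\Big|\frac d{dt}E(v_K)\Big|\lesssim\|u\|_4\|z_K\|_4\big(K^2\|z_K\|_4^2+\|\nabla v_K\|_4^2\big).
$$

Let $K\ge N$. By Hölder's inequality, (2.10) and (2.11), the integral of the right side over an interval of length at most $\tau_K$ is $O(\rho^3K^{2-3s}\log^2K)$. At most $2TK^{s/2}$ such intervals cover $[0,T']$. Hence
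$$
|E(v_K(t))-E(v_K(0))|\lesssim T\rho^3K^{2-2s-s/3}\qquad(0\le t\le T').
$$
For $\delta$ small, the first inequality in (2.1) gives $\frac14\|\nabla v_K\|_2^2\le E(v_K)\le\|\nabla v_K\|_2^2$, for either sign $\mu$. Since $N^{s/3}\ge C_1T\rho$, estimate (2.5) follows when $C_1$ is large.

Finally, (2.10) now holds on $[0,T]$. It gives $\|u\|_{L^4_{[0,T]}}^4\le2TN^\theta$ and, for $K\ge N$,
$$
\|z_K\|_{L^4_{[0,T]}}\lesssim T^{1/4}\rho K^{-7s/8}.
$$
For $K<N$ we use $\|z_K\|_4\le2\|u\|_4$. This proves the bound in $Z^{3s/4}$. ∎

### 2.3 Proof of Lemma 2.3

We may assume that $I=[0,T]$ with $T\le1$. Constants may now depend on $A$. Let $q=2+s/8$. We first show that, for $u\in\{u_1,u_2\}$ and radial $f$,
$$
\|u\cdot S(t)f\|_{L^q(I,L^2)}\lesssim\|f\|_2 . \tag{2.12}
$$

Write $P_Lu=mz_L$, with $m$ of level $L$. Then
$$
P_Lu(t)=S(t)P_Lu(0)-i\mu\int_0^tS(t-t')\,m\,h(t')\,dt',\qquad h=(1-R_L)F(u).
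$$
We have $\|P_Lu(0)\|_2\lesssim L^{-s}$, and $\|h\|_{L^{4/3}_I}\lesssim L^{-3s/4}$ by (2.3).

Cutting $I$ into intervals of length $L^{-\theta}$, we deduce from $\mathcal S_\theta$ and duality that $h\mapsto\int_IS(-t')mh\,dt'$ maps $L^{4/3}_I$ to $L^2(D)$ with norm $O(L^{s/8})$. Property $\mathcal P_\theta$ and the Christ–Kiselev lemma, with $\frac43<2$, then yield
$$
\|P_Lu\cdot S(t)f\|_{L^2(I,L^2)}\lesssim L^{s/2+s/8-3s/4}\|f\|_2=L^{-s/8}\|f\|_2 .
$$
The bound $\|P_Lg\|_\infty\lesssim L\|g\|_2$, which follows from (3.1) below, gives
$$
\|P_Lu\cdot S(t)f\|_{L^\infty(I,L^2)}\lesssim L\|f\|_2 .
$$
By interpolation, the norm in $L^q(I,L^2)$ is $O(L^{-s/(8q)}\|f\|_2)$. Summing over $L$ proves (2.12).

Now put $V=|u_1|+|u_2|$ and $w=u_1-u_2$. We can write $F(u_1)-F(u_2)=Vh$ with $|h|\lesssim V|w|$. In particular $h\in L^2_I$.

Let $J=[t_0,t_1]\subset I$. Apply (2.12), its dual form and the Christ–Kiselev lemma, with $q'<q$, to Duhamel's formula for $w$. (To have bounded kernels, one inserts $P_{\le n}$ and lets $n\to\infty$.) The result is
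$$
\|w\|_{L^\infty(J,L^2)}+\|Vw\|_{L^q(J,L^2)}\lesssim\|w(t_0)\|_2+\|h\|_{L^{q'}(J,L^2)} .
$$
The right side is finite, and
$$
\|h\|_{L^{q'}(J,L^2)}\lesssim|J|^{1-2/q}\|Vw\|_{L^q(J,L^2)}.
$$
This term can be absorbed when $|J|$ is small in terms of $A$. Finitely many such intervals cover $I$, and the lemma follows. ∎

## 3 Strichartz estimates: proof of Propositions 1.2 and 1.4

### 3.1 Radial eigenfunctions

Let $j_k$ be the $k$-th positive zero of $J_0$. Let $e_k$ be the $L^2$ normalised positive multiple of $J_0(j_kr)$, where $r=|x|$. Then $-\Delta e_k=j_k^2e_k$, and $(e_k)_{k\ge1}$ is an orthonormal basis of $L^2_{rad}$.

Put $n_k=4k-1$. The classical asymptotics of Bessel functions (see [Wa], or [Tz1, Section 2]) give
$$
j_k=\frac\pi4n_k+O(k^{-1}),\qquad|e_k(r)|\lesssim\min(k,r^{-1})^{1/2}. \tag{3.1}
$$
For $kr\gtrsim1$ they also give, with constants $\gamma_k\asymp1$,
$$
e_k(r)=r^{-1/2}\Big(\gamma_k\cos\big(\tfrac\pi4n_kr-\tfrac\pi4\big)+O\big((kr)^{-1}\big)\Big). \tag{3.2}
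$$
In particular $\|e_k\|_4^4\asymp\log(2k)$.

It is convenient to replace $S(t)$ by the periodic flow
$$
U(t)e_k=e^{-i\pi^2n_k^2t/16}e_k .
$$
By (3.1), $S(t)=U(t)e^{-itB}$ with $B$ bounded and diagonal. Expanding $e^{-itB}$ in a power series shows that it suffices to prove (1.3) and $\mathcal P_\theta$ for $U(t)$.

We write $\mathbf e(y)=e^{2\pi iy}$. In the variable $y=-\pi t/32$, a solution takes the form
$$
u(y,x)=\sum_kc_k\,\mathbf e(n_k^2y)\,e_k(x). \tag{3.3}
$$

**Lemma 3.1.** *Let $K\ge3$, and suppose that $n_{k_1},\dots,n_{k_4}\in[K,\frac54K]$. Let $\omega$ be the minimum of $|n_{k_1}\pm n_{k_2}\pm n_{k_3}\pm n_{k_4}|$ over all choices of signs. Then*
$$
\Big|\int_De_{k_1}e_{k_2}e_{k_3}e_{k_4}\Big|\lesssim1+\log_+\frac K{1+\omega}.
$$

*Proof.* The region $r\le1/K$ contributes $O(1)$ by (3.1). On $r\ge1/K$ we insert (3.2). The error terms contribute $O\big(\int_{1/K}^1K^{-1}r^{-2}dr\big)=O(1)$.

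The main term is a bounded combination of integrals $\int_{1/K}^1e^{i\pi\omega'r/4}\,dr/r$ with $|\omega'|\ge\omega$. We bound the integrand in absolute value where $r\le1/(1+|\omega'|)$, and integrate by parts on the rest of the interval. This gives the stated bound. ∎

### 3.2 Property $\mathcal S_\theta$

We need two facts about squares. For $K\ge3$, let $\mathcal Q_K$ be the set of integer quadruples $(a,b,c,d)$ in $[K,\frac54K]$ such that
$$
a^2+b^2=c^2+d^2,\qquad a\ne c,\qquad a\ne d .
$$
For such a quadruple, put
$$
\Lambda=\frac{K^2}{|a-c|\,|a-d|}\ge16 .
$$

**Lemma 3.2.** *For all nonnegative numbers $x_n$,*
$$
\sum_{\mathcal Q_K}x_ax_bx_cx_d\,\log\Lambda\le12\log K\Big(\sum_nx_n^2\Big)^2 .
$$

**Lemma 3.3.** *Let $\Phi(y)=\sum_nx_n\mathbf e(n^2y)$ be a finite sum with complex coefficients. For every interval $J$ of length $T\le1$,*
$$
\int_J|\Phi|^4\le\frac C{\log(2/T)}\int_0^1|\Phi|^4,
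$$
*where $C$ is an absolute constant.*

The proofs are given in the Appendix. Let us see how the lemmas imply (1.3).

Suppose first that all the $n_k$ in (3.3) lie in $[K,\frac54K]$. We expand $\int_0^1\int_D|u|^4$ as a sum over the solutions of $a^2+b^2=c^2+d^2$. By Lemma 3.1, the solutions with $a=c$ or $a=d$ contribute $O(\|c\|_{\ell^2}^4\log K)$.

Now let $(a,b,c,d)\in\mathcal Q_K$. From
$$
(a-c)(a+c)=(d-b)(d+b),\qquad(a-d)(a+d)=(c-b)(c+b),
$$
we see that $a-c$ and $d-b$ have the same sign, and so do $a-d$ and $c-b$. Therefore
$$
|a+c-b-d|\ge|a-d|,\qquad|a+d-b-c|\ge|a-c| .
$$
The first of the two identities also gives
$$
|a+b-c-d|=\frac{|a-c|\,|a+c-b-d|}{b+d}\ge\frac{|a-c|\,|a-d|}{3K}.
$$
All other signed sums exceed $K$ in absolute value. Thus $\omega\ge K/(3\Lambda)$.

By Lemma 3.1, the integral of the four eigenfunctions is $O(\log\Lambda)$. This is the weight in Lemma 3.2, and we obtain
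$$
\|u\|_{L^4((0,1)\times D)}^4\lesssim\log K\,\|c\|_{\ell^2}^4 . \tag{3.4}
$$

For a general sum (3.3) with $j_k\le N$, write $u=\sum_{\nu\ge0}u_\nu$, where $u_\nu$ collects the terms with $3(\frac54)^\nu\le n_k<3(\frac54)^{\nu+1}$. For each fixed $x$, this is a lacunary decomposition of the spectrum in $y$. We apply the Littlewood–Paley inequality on the circle [Zy, Chapter XV], integrate in $x$, and use Minkowski's inequality. With norms over $(0,1)\times D$, estimate (3.4) then gives
$$
\|u\|_{L^4}^2\lesssim\Big\|\sum_\nu|u_\nu|^2\Big\|_{L^2}\le\sum_\nu\|u_\nu\|_{L^4}^2\lesssim(\log N)^{1/2}\|c\|_{\ell^2}^2 .
$$

Finally we apply Lemma 3.3 to $u(\cdot,x)$ for each $x$, on an interval of length $\pi T/32$, and integrate over $D$. This proves (1.3). The choice $T=N^{-\theta}$ gives $\mathcal S_\theta$.

### 3.3 Property $\mathcal P_\theta$

We recall the short proof for completeness. It combines a bilinear eigenfunction bound with a lattice point count, as in [BGT2], [Tz1] and, for radial data on the three dimensional ball, [An].

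By (3.1), for all $k$ and $l$,
$$
\|e_ke_l\|_2^2\lesssim\int_0^1|e_l(r)|^2dr\lesssim\log(2l).
$$

If $j_l\le L$, then $n_l\le M$ with $M\asymp L$. For every integer $h$, the number of pairs $(k,l)$ with $n_k^2+n_l^2=h$ and $n_l\le M$ is $O_\varepsilon(L^\varepsilon)$. When $h\le2M^4$ this is the divisor bound. When $h>2M^4$, the interval $[h-M^2,h]$ contains at most one square.

Let $f=\sum c_ke_k$ and $P_{\le L}g=\sum d_le_l$. Parseval's identity over one period and the Cauchy–Schwarz inequality give
$$
\|U(t)f\cdot U(t)P_{\le L}g\|_{L^2((0,1)\times D)}^2\lesssim_\varepsilon L^\varepsilon\sum_{k,l}|c_k|^2|d_l|^2\|e_ke_l\|_2^2\lesssim_\varepsilon L^{2\varepsilon}\|f\|_2^2\|g\|_2^2 .
$$
This completes the proof of Proposition 1.2.

### 3.4 The case $s=0$

We prove Proposition 1.4 with standing waves. Put $\beta_k=\|e_k\|_4^4\asymp\log k$, and fix $a\in[\kappa/2,\kappa]$. For a real, radial, continuous function $\psi$ with $\|\psi\|_\infty\le C_0$, define
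$$
\phi=ae_k+\psi,\qquad
\omega=j_k^2+\frac\mu a\langle\phi^3,e_k\rangle,\qquad
\Psi(\psi)=-\mu\sum_{l\ne k}\frac{\langle\phi^3,e_l\rangle}{j_l^2-\omega}\,e_l .
$$
By (3.1), $\|e_k\|_3\lesssim1$ and $\|e_k^3\|_2\lesssim k^{1/2}$. The first bound gives
$$
\omega=j_k^2+\mu a^2\beta_k+O_{\kappa,C_0}(1). \tag{3.5}
$$

Let $k$ be large in terms of $\kappa$ and $C_0$. Then $\|\phi^3\|_2\lesssim k^{1/2}$, and $|j_l^2-\omega|\gtrsim|l-k|(l+k)$ for $l\ne k$, with absolute constants. Therefore
$$
\|\Psi(\psi)\|_\infty\lesssim k^{1/2}\Big(\sum_{l\ne k}\frac l{(l-k)^2(l+k)^2}\Big)^{1/2}\lesssim1,\qquad
\|\Psi(\psi)\|_2\lesssim k^{-1/2}.
$$
For a suitable absolute constant $C_0$, the map $\Psi$ thus preserves the ball $\|\psi\|_\infty\le C_0$. It is continuous, and its range is bounded in $H^2$. Schauder's theorem provides a fixed point.

For this fixed point, $-\Delta\phi+\mu\phi^3=\omega\phi$. Hence $e^{-i\omega t}\phi$ solves (1.1), and $\|\phi-ae_k\|_2\to0$ as $k\to\infty$.

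Let $u_k$ and $u_k'$ be the solutions obtained with $a=\kappa$ and $a'=(\kappa^2-\beta_k^{-1/2})^{1/2}$. Their data differ by $o(1)$ in $L^2$, while (3.5) gives $|\omega-\omega'|=\beta_k^{1/2}+O(1)$. It remains to take $t_k=\pi/|\omega-\omega'|$. ∎

## APPENDIX: two lemmas on squares

## A Proof of Lemma 3.2

The argument is Demeter's [De, Lemmas 2.2 and 2.4]. We rewrite it in terms of heights and keep track of the weight $\log\Lambda$. We may assume that $\sum x_n^2=1$ and that $x_n=0$ outside $[K,\frac54K]$.

For a nonzero rational $\xi=y/z$ in lowest terms, put
$$
\mathfrak h(\xi)=\log|yz|=\sum_p|v_p(\xi)|\log p,
$$
where $v_p$ is the $p$-adic valuation. The kernel
$$
\mathcal K(\xi,\xi')=\tfrac12\big(\mathfrak h(\xi\xi')-\mathfrak h(\xi/\xi')\big)
$$
is positive semidefinite. Indeed, for integers $i,j$,
$$
\tfrac12(|i+j|-|i-j|)=\sum_{\nu\ge1}\chi_\nu(i)\chi_\nu(j),\qquad\chi_\nu(i)=\operatorname{sgn}(i)\mathbf 1_{|i|\ge\nu}.
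$$

Let $\xi(a,c)=(a-c)/(a+c)$. For every $h\ne0$, positivity gives
$$
\sum_{a^2-c^2=d^2-b^2=h}x_ax_cx_dx_b\,\mathcal K\big(\xi(a,c),\xi(d,b)\big)\ge0 .
$$
We sum over $h\ne0$. The terms with $a\ne d$ are exactly those of $\mathcal Q_K$. If $a=d$, then $b=c$, and the kernel equals $\mathfrak h(\xi(a,c))\le\log|a^2-c^2|\le2\log K$.

Write $\mathcal K_1=\mathcal K(\xi(a,c),\xi(d,b))$, and let $\mathcal K_2$ be the same quantity with $c$ and $d$ exchanged. Since $\mathcal Q_K$ is invariant under this exchange, we have shown that
$$
\sum_{\mathcal Q_K}x_ax_bx_cx_d\,(\mathcal K_1+\mathcal K_2)\ge-4\log K . \tag{A.1}
$$

We now bound $\mathcal K_1+\mathcal K_2$ from above on $\mathcal Q_K$. Put
$$
X=\frac{a-c}{d+b}=\frac{d-b}{a+c},\qquad Y=\frac{a-c}{d-b}=\frac{d+b}{a+c},
$$
and define $X',Y'$ by exchanging $c$ and $d$. The product and the quotient of $\xi(a,c)$ and $\xi(d,b)$ are $X^2$ and $Y^2$. Hence
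$$
\mathcal K_1=\mathfrak h(X)-\mathfrak h(Y),\qquad\mathcal K_2=\mathfrak h(X')-\mathfrak h(Y').
$$

Adding numerators and denominators in the two expressions for $X'$, we find $X'=(1-Y)/(1+Y)$. By symmetry $X=(1-Y')/(1+Y')$, that is, $Y'=(1-X)/(1+X)$.

If $\xi=y/z\notin\{0,\pm1\}$ is in lowest terms, then $\gcd(z-y,z+y)\in\{1,2\}$. Therefore
$$
\log|\xi^{-1}-\xi|-\log4\le\mathfrak h\Big(\frac{1-\xi}{1+\xi}\Big)-\mathfrak h(\xi)\le\log|\xi^{-1}-\xi| .
$$
We use the upper bound with $\xi=Y$ and the lower bound with $\xi=X$. Since $Y^{-1}-Y=4X'/(1-X'^2)$, this gives
$$
\mathcal K_1+\mathcal K_2\le\log\frac{16|XX'|}{(1-X^2)(1-X'^2)} .
$$
Here $|X|,|X'|\le\frac18$ and $|XX'|\le1/(4\Lambda)$. As $\Lambda\ge16$, we conclude that
$$
\mathcal K_1+\mathcal K_2\le\log(5/\Lambda)\le-\tfrac13\log\Lambda .
$$
Inserting this in (A.1) proves the lemma. ∎

## B Proof of Lemma 3.3

Lewko [Le, Lemma 3.1] bounds $|\Phi(y)|$ by $2p^{-1/2}\sum_{a \bmod p}|\Phi(y+a/p)|$ for every odd prime $p$. We need a version that involves only reduced fractions, with a constant precise enough to be multiplied over many primes.

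Let $p$ be an odd prime, let $\chi$ be the Legendre symbol modulo $p$, and let $g_p=\sum_a\chi(a)\mathbf e(a/p)$, so that $|g_p|^2=p$. For $1\le a\le p-1$, put
$$
m_p(a)=\frac1{p-1}\Big(1+\frac p{g_p}\chi(a)\Big).
$$
For every integer $n$ we have
$$
\sum_{a=1}^{p-1}m_p(a)\,\mathbf e(an^2/p)=1 .
$$
Indeed, if $p\mid n$ this follows from $\sum_a\chi(a)=0$. If $p\nmid n$, the sum equals $(-1+p)/(p-1)$. Consequently
$$
\Phi(y)=\sum_{a=1}^{p-1}m_p(a)\Phi(y+a/p),\qquad\sum_{a=1}^{p-1}|m_p(a)|^2=\frac{p+1}{p-1}.
$$

Let $q$ be odd and squarefree. We apply this identity successively for the primes dividing $q$. Modulo $1$, the points $\sum_{p\mid q}a_p/p$ run once through the $\varphi(q)$ reduced fractions $a/q$. Two applications of the Cauchy–Schwarz inequality give
$$
w(q)\,|\Phi(y)|^4\le\sum_{(a,q)=1}|\Phi(y+a/q)|^4,\qquad w(q)=\prod_{p\mid q}\frac{p-1}{(p+1)^2}. \tag{B.1}
$$

Put $Q=T^{-1/2}$. Distinct reduced fractions with denominators at most $Q$ are at distance at least $T$ modulo $1$. The translates $J+a/q$ therefore have disjoint interiors in $\mathbb R/\mathbb Z$. Integrating (B.1) over $J$ and summing over odd squarefree $q\le Q$, we obtain
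$$
\Big(\sum_{q\le Q}w(q)\Big)\int_J|\Phi|^4\le\int_0^1|\Phi|^4 .
$$

It remains to bound the sum from below. We have $w(1)=1$ and $w(q)\ge q^{-1}(\varphi(q)/q)^3$. The odd squarefree integers have positive density, and $\sum_{q\le x}q/\varphi(q)\lesssim x$. Hence, for a small absolute constant $c>0$, those with $\varphi(q)/q\ge c$ have positive lower density. Partial summation gives
$$
\sum_{q\le Q}w(q)\gtrsim\log(2Q)\gtrsim\log(2/T),
$$
which proves the lemma. ∎
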